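\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\aut}[1]{\mathcal{#1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Word Automaticity Is Decidable for Totally Scattered Structures and
$\Sigma^1_1$-Complete for Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Huschenbett gave an algorithm which tests a tree automatic scattered linear
ordering for word automaticity and produces a word automatic presentation if
there is one. We extend this to all structures, over any finite signature,
which contain no homogeneous chain indexed by the rationals. These include the
well partial orders. Huschenbett also asked about arbitrary linear orderings.
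We prove that for them the problem is $\Sigma^1_1$-complete, and that a word
automatic presentation cannot be computed even when it is known to exist.
Admitting any single type of homogeneous chain has the same two consequences.
\end{abstract}

\section{Introduction}

Word automatic structures \cite{KN95} and tree automatic structures
\cite{Blu99} are described by finite automata running on words and on finite
trees, respectively. Both kinds have decidable first-order theories, but trees
describe more structures. For instance, Delhomm\'e \cite{Del04} showed that
the ordinal $\omega^\omega$ needs trees.

One would like to tell from a tree automatic presentation whether trees are
needed. Huschenbett \cite{Hus12} achieved this for scattered linear orderings.
Such an ordering is word automatic precisely if the domain of the given
presentation is \emph{slim}, i.e., its trees have boundedly many nodes per
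level. Slimness is decidable, and a slim presentation can be converted into a
word automatic one. The necessity of slimness rests on the rank bound for word
automatic linear orderings from \cite{KRS05}. Huschenbett asked whether his
theorem holds for all linear orderings, and proposed to look for other classes
where the criterion works. Later, Bazhenov et al.\ \cite{BHKMN19} proved word
automaticity $\Sigma^1_1$-complete for structures given by Turing machines,
which is a much more general kind of input.

We address both of Huschenbett's problems. The \emph{type} $\tp(a,b)$ of two
distinct elements of a structure is the set of atomic formulae in the
variables $x,y$ satisfied by $(a,b)$. A \emph{dense chain of type $\theta$} is
a family $(a_q)_{q\in\Rat}$ of distinct elements with $\tp(a_p,a_q)=\theta$
for all $p<q$. A structure without dense chains is \emph{totally scattered}.
For linear orderings this is ordinary scatteredness. A partial order is
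totally scattered iff it contains neither a copy of $\Rat$ nor an infinite
antichain, so all well partial orders qualify. A tournament is totally
scattered iff it contains no copy of $\Rat$.

\begin{theorem}\label{thm:pos}
There is an algorithm which takes a tree automatic presentation of a totally
scattered structure, decides whether the structure is word automatic, and if
so returns a word automatic presentation of it.
\end{theorem}

\noindent For arbitrary linear orderings, both tasks are unsolvable.

\begin{theorem}\label{thm:neg}
For tree automatic presentations of linear orderings the following hold, even
if only orderings without three consecutive elements are admitted.
\begin{enumerate}[(a)]
\item Word automaticity is $\Sigma^1_1$-complete.
\item No algorithm finds a word automatic presentation for every input that
has one. The size of the smallest such presentation has no computable bound in
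the size of the input.
\end{enumerate}
\end{theorem}

\noindent Three cannot be lowered to two, because countable dense orderings
are word automatic. The two theorems combine into a dichotomy. Let $\tau$ be a
signature and $\Theta$ a set of types of dense chains in $\tau$-structures,
closed under exchanging $x$ and $y$. Let $\mathcal C_\Theta$ be the class of
$\tau$-structures all of whose dense chains have their type in $\Theta$.

\begin{theorem}\label{thm:dich}
Let $\tau$ contain a symbol of arity at least $2$. If $\Theta=\emptyset$, then
Theorem~\ref{thm:pos} applies to $\mathcal C_\Theta$. Otherwise, (a) and (b)
of Theorem~\ref{thm:neg} hold for the tree automatic presentations of members
of $\mathcal C_\Theta$.
\end{theorem}

\noindent Section~\ref{sec:fat} proves Theorem~\ref{thm:pos}, with a
compactness argument in place of the rank bound. Section~\ref{sec:hard}
reduces the isomorphism problem for word automatic linear orderings to word
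automaticity, and Section~\ref{sec:size} treats the computation of
presentations. Section~\ref{sec:dich} derives Theorems~\ref{thm:neg}
and~\ref{thm:dich}.

\section{Background}

\paragraph{Automatic Structures.}
We follow the notation of \cite{Hus12}. Signatures are finite and relational,
trees are finite and binary, and $[m,n]=\{m,\dots,n\}$. The convolution
$\otimes(t_1,\dots,t_n)$ superposes words or trees and fills missing positions
with a new symbol $\Box$. We put $\Sigma_\Box=\Sigma\cup\{\Box\}$. A relation
is \emph{automatic} if its convolutions form a regular language. A \emph{word}
or \emph{tree automatic presentation} consists of automata for the domain and
the relations of an isomorphic copy of a structure.

Relations defined from automatic ones in first-order logic are effectively
automatic \cite{Blu99}. On words, modulo counting quantifiers may be used too
(cf.~\cite{Rub08}), and the prefix and equal-length relations are automatic.
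For a complete deterministic automaton $\aut A$ we write
$\aut A(t_1,\dots,t_n)$ for the state reached on $\otimes(t_1,\dots,t_n)$ and
$|\aut A|$ for the number of states.

Word automaticity is a $\Sigma^1_1$ property of tree automatic presentations,
since it asserts the existence of a presentation and of an isomorphism between
two computable structures. It is \emph{$\Sigma^1_1$-complete on a class} if
every $\Sigma^1_1$ set reduces to it by a computable map whose values present
members of the class.

\paragraph{Slim and Fat Languages.}
A tree language is \emph{slim} if there is a common bound on the number of
nodes on any level of its trees, and \emph{fat} otherwise.

\begin{theorem}[Huschenbett \cite{Hus12}]\label{thm:slim}
Slimness of regular tree languages is decidable. From a tree automatic
presentation with slim domain, over any signature, one can compute a word
automatic presentation of the same structure.
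\end{theorem}

\paragraph{Linear Orderings.}
We write $\omega$, $\omega^*$, $\eta$, and $\underline m$ for $(\Nat;<)$,
$(\Nat;>)$, $(\Rat;<)$, and the ordering with $m$ elements. The product
$\struct A\cdot\struct B$ replaces each point of $\struct A$ by a copy of
$\struct B$. Finite sums and products effectively preserve both kinds of
automaticity.

\begin{theorem}[Delhomm\'e \cite{Del04}]\label{thm:del}
The ordinal $\omega^\omega$ is tree automatic but not word automatic.
\end{theorem}

\begin{theorem}[Kuske, Liu, Lohrey \cite{KLL13}]\label{thm:kll}
Isomorphism of linear orderings given by word automatic presentations is
$\Sigma^1_1$-complete.
\end{theorem}

\noindent A \emph{weighted ordering} is a dense linear ordering $X$, possibly
with endpoints, together with a map $\wt\colon X\to\Nat\setminus\{0\}$. Its
\emph{inflation} is $\widehat X=\sum_{y\in X}\underline{\wt(y)}$, and the
summands are called \emph{blocks}. We identify $y\in X$ with the first element
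of its block. By density, $X$ is then the set of elements of $\widehat X$
without an immediate predecessor. Hence $X$ and the relation
\[
 E=\{(y,z)\mid y\in X\text{ and $z$ lies in the block of $y$}\}
\]
are defined in $\widehat X$ by fixed first-order formulae.

A map from a regular language to $\Nat$ is \emph{rational} if it counts the
accepting runs of a nondeterministic finite automaton. Equivalently, and
effectively so, it has the form
$a_1\dots a_n\mapsto\lambda\mu(a_1)\cdots\mu(a_n)\gamma$ with vectors
$\lambda,\gamma$ and matrices $\mu(a)$ over $\Nat$. If $X$ is an automatic
ordering of non-empty words with rational weights, then $\widehat X$ is
effectively word automatic. As in \cite{KLL13}, one pairs each $y$ with its
accepting runs and orders these lexicographically.

\section{Fat Totally Scattered Structures Are Not Word Automatic}
\label{sec:fat}

Theorem~\ref{thm:pos} will follow from Theorem~\ref{thm:slim} and the next
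result.

\begin{theorem}\label{thm:fat}
Let $\struct A$ have a tree automatic presentation with fat domain. Then every
word automatic structure $\struct B$ into which $\struct A$ embeds contains a
dense chain.
\end{theorem}

\noindent Fix such structures, with $A$ a fat tree language and
$B\subseteq\Sigma^\star$. We first find large homogeneous families in
$\struct A$. We then select members whose codes in $\struct B$ have few
different prefixes, and finally splice these codes together. The first step
uses the dual Ramsey theorem.

\begin{theorem}[Graham, Rothschild \cite{GR71}]\label{thm:gr}
For all $m\ge3$ and $c\ge1$ there is an $N$ with the following property. If
the partitions of $[1,N]$ into three non-empty classes are coloured with $c$
colours, then there is a partition into $m$ non-empty classes all of whose
coarsenings with three classes have the same colour.
\end{theorem}

\noindent For $\bar\imath,\bar\jmath\in\Nat^r$ we write
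$\bar\imath\lhd\bar\jmath$ if $\bar\imath$ is lexicographically smaller than
$\bar\jmath$ and $i_k>j_k$ for some $k$.

\begin{lemma}\label{lem:array}
There is a type $\theta$ such that for every $r\ge2$ some one-to-one map
$b\colon\Nat^r\to A$ satisfies $\tp(b(\bar\imath),b(\bar\jmath))=\theta$
whenever $\bar\imath\lhd\bar\jmath$.
\end{lemma}

\begin{proof}
Fix $r$, and take $N$ from Theorem~\ref{thm:gr} for $m=r+1$ with the types as
colours. We start with the substitution argument of \cite[Lemma~5.3]{Hus12}.
Let $\aut A$ and $\aut T$ be deterministic bottom-up tree automata such that
$\aut A$ recognises $A$ and $\aut T(s,t)$ determines $\tp(s,t)$ for distinct
$s,t\in A$. Put $n=|\aut A|$. Some $T\in A$ has at least $N2^n$ nodes on one
level $\ell$. So there are distinct nodes $u_1,\dots,u_N$ on level $\ell-n$
whose subtrees have height at least $n$. By pumping, infinitely many trees
have the same $\aut A$-state as the subtree at $u_k$. By Ramsey's theorem,
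they include distinct trees $t_{k,0},t_{k,1},\dots$ such that
\[
 \bigl(\aut T(t_{k,i},t_{k,i}),\ \aut T(t_{k,i},t_{k,j}),\
 \aut T(t_{k,j},t_{k,i})\bigr)
\]
is the same for all $i<j$. For $\bar\imath\in\Nat^N$, obtain $a(\bar\imath)$
from $T$ by substituting $t_{k,i_k}$ at $u_k$ for each $k$. Then
$a\colon\Nat^N\to A$ is one-to-one, and $\tp(a(\bar\imath),a(\bar\jmath))$
depends only on the sets
\[
 P_0=\{k\mid i_k=j_k\},\qquad P_1=\{k\mid i_k<j_k\},\qquad
 P_2=\{k\mid i_k>j_k\}.
\]

Colour each partition $\{P_0,P_1,P_2\}$ of $[1,N]$, numbered so that
$\min P_0<\min P_1<\min P_2$, by this type. Theorem~\ref{thm:gr} yields a
partition $Q_0,\dots,Q_r$, again numbered by increasing minima, whose
coarsenings have a single colour $\theta_r$. Let $b(i_1,\dots,i_r)$ be the
value of $a$ at the tuple with entry $0$ on $Q_0$ and entry $i_k$ on $Q_k$.
If $\bar\imath\lhd\bar\jmath$, the associated sets $P_0,P_1,P_2$ are non-empty
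unions of classes $Q_k$ and have increasing minima. Hence
$\tp(b(\bar\imath),b(\bar\jmath))=\theta_r$.

Some $\theta$ equals $\theta_r$ for infinitely many $r$. It serves for all
$r$, since appending zeros to tuples preserves $\lhd$.\qed
\end{proof}

\noindent Let $D=\{0,2\}^\star1$, ordered lexicographically, so that
$D\cong\eta$. We write $z|j$ for the prefix of $z$ of length $\min(j,|z|)$.
For $w\in\Sigma^\star$ let $w[\ell]$ be the prefix of length $\ell$ of
$w\Box\Box\cdots$.

\begin{lemma}\label{lem:prefix}
For every $r\ge1$ there are numbers $0=L_0<\dots<L_r$ and distinct words
$w_z\in B$, indexed by the $z\in D$ with $|z|\le r$, such that
\begin{enumerate}[(1)]
\item $\tp(w_z,w_{z'})=\theta$ whenever $z<z'$,
\item $|w_z|\le L_{|z|}$,
\item for each $j\le r$, the word $w_z[L_j]$ depends only on $z|j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b\colon\Nat^{2r}\to B$ be the map from Lemma~\ref{lem:array} followed by
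the embedding. We identify sets of $2r$ numbers with their increasing
enumerations. We construct $v_0<v_1<\cdots$ and $0=\ell_0<\ell_1<\cdots$ such
that the words $b_I=b(\{v_i\mid i\in I\})$ with $|I|=2r$ satisfy, for all $m$:
\begin{itemize}
\item $|b_I|\le\ell_m$ if $I\subseteq[0,m-1]$,
\item $b_I[\ell_m]$ depends only on $I\cap[0,m-1]$.
\end{itemize}
Suppose that $v_0,\dots,v_{m-1}$ and an infinite set $V$ of larger numbers are
given, where initially $V=\Nat$. Choose $\ell_m$ large enough for the first
condition. For each $Y\subseteq\{v_0,\dots,v_{m-1}\}$ with $|Y|<2r$, colour
the sets $Z\subseteq V$ of size $2r-|Y|$ by $b(Y\cup Z)[\ell_m]$. By Ramsey's
theorem, shrink $V$ to an infinite set which is homogeneous for these finitely
many colourings. Remove its minimum and call it $v_m$. All later $v_i$ are
taken from $V$, so the second condition holds.

Put $M=2r+6$. For $z=d_0\dots d_{n-1}\in D$ with $n\le r$ let
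\[
 I(z)=\{jM+d_j,\ jM+5-d_j\mid j<n\}\cup\{(n-1)M+5+k\mid1\le k\le2r-2n\}.
\]
This is a subset of $[0,nM-1]$ of size $2r$, and $I(z)\cap[0,jM-1]$ depends
only on $z|j$. Thus $w_z=b_{I(z)}$ and $L_j=\ell_{jM}$ satisfy (2) and (3).
Let $z<z'$ differ first at position $j$. The enumerations of $I(z)$ and
$I(z')$ agree in their first $2j$ entries. The next entry is smaller in
$I(z)$, and the one after it is larger. So $I(z)\lhd I(z')$, which gives (1)
and distinctness.\qed
\end{proof}

\noindent The splicing below is related to the use of word combs for cliques
indexed by $\omega$ in \cite{KL10,BGLZ22}. Here, successive pieces come from
different finite families.

\begin{proof}[of Theorem~\ref{thm:fat}]
Let $\aut N$ be a deterministic automaton accepting exactly the words
$\otimes(u,u')(\Box,\Box)^k$ with $k\ge0$, distinct $u,u'\in B$, and
$\tp(u,u')=\theta$. It reads pairs of equally long words over $\Sigma_\Box$
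letter by letter.

The set $Y_j=\{z|j\mid z\in D\}$ is finite. For $r>j$, each $y\in Y_j$ equals
$z|j$ for some $z\in D$ with $|z|\le r$. Using the data of
Lemma~\ref{lem:prefix} for $r$, put $p^r_j(y)=w_z[L_j]$, which is well defined
by (3). Let
\[
 \kappa^r_j(y,y')=\aut N\bigl(p^r_j(y),p^r_j(y')\bigr)\qquad(y,y'\in Y_j).
\]
For fixed $j$ there are only finitely many such maps. Hence there are maps
$\kappa_j$ and infinite sets $R_0\supseteq R_1\supseteq\cdots$ with
$\min R_j>j$ and $\kappa^r_j=\kappa_j$ for all $r\in R_j$.

For each $j$ pick one $r\in R_{j+1}$ and define equally long words
$g_{j+1}(y)$ by
\[
 p^r_{j+1}(y)=p^r_j(y|j)\,g_{j+1}(y)\qquad(y\in Y_{j+1}).
\]
Since $r\in R_j$ as well, the pair $(g_{j+1}(y),g_{j+1}(y'))$ takes $\aut N$
from $\kappa_j(y|j,y'|j)$ to $\kappa_{j+1}(y,y')$. Put
$p_0(\varepsilon)=\varepsilon$ and $p_{j+1}(y)=p_j(y|j)\,g_{j+1}(y)$. By
induction, $\aut N(p_j(y),p_j(y'))=\kappa_j(y,y')$ for all $y,y'\in Y_j$.

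Let $z<z'$ in $D$ and $j\ge|z|,|z'|$. By (1) and (2), the state
$\kappa_j(z,z')$ is accepting. So $p_j(z)\in u_z\Box^\star$ and
$p_j(z')\in u_{z'}\Box^\star$ for distinct $u_z,u_{z'}\in B$ with
$\tp(u_z,u_{z'})=\theta$. The word $u_z$ depends on $z$ alone, because (2)
gives $g_{j+1}(z)\in\Box^\star$ for all $j\ge|z|$. Thus $(u_z)_{z\in D}$ is a
dense chain.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:pos}]
Test whether the domain is slim. If it is, apply Theorem~\ref{thm:slim}. If it
is fat, a word automatic copy of the structure would contain a dense chain by
Theorem~\ref{thm:fat}, so there is none.\qed
\end{proof}

\noindent Adding first-order definable relations changes neither the domain
nor word automaticity. So the same algorithm is correct whenever some
expansion by finitely many definable relations is totally scattered.

\section{Isomorphism Reduces to Word Automaticity}\label{sec:hard}

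We now turn to linear orderings and establish the following reduction.

\begin{theorem}\label{thm:red}
From word automatic presentations of linear orderings $\struct A_0$ and
$\struct A_1$ one can compute a tree automatic presentation of a linear
ordering which is word automatic iff $\struct A_0\cong\struct A_1$.
\end{theorem}

\noindent We will place codes of $\struct A_1$ along $\omega^\omega$ within a
dense sum of codes of $\struct A_0$. The difficulty is to show that, if
$\struct A_0\not\cong\struct A_1$, these places form a regular set in
\emph{every} word automatic presentation, although no first-order formula need
distinguish the two codes. The following notion serves this purpose.

\begin{definition}
A weighted ordering $X$ \emph{resembles} a weighted ordering $X'$ if there are
$y_1<y_2$ in $X$, an integer $C\ge1$, and an order isomorphism $f$ from
$[y_1,y_2]$ onto a closed interval of $X'$ such that, for all
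$y\in[y_1,y_2]$,
\[
 \wt(f(y))\equiv\wt(y)\pmod3\qquad\text{and}\qquad
 \wt(y)/C\le\wt(f(y))\le C\wt(y).
\]
\end{definition}

\subsection{Resemblance in Word Automatic Orderings}

The proof of the next lemma refines the decomposition by prefixes used in
\cite{Del04,KRS05}. Its main point is that a suitable interval involves only
boundedly many prefixes. All intervals in it are taken in $X$.

\begin{lemma}\label{lem:transfer}
Let $X$ be a weighted ordering and fix a word automatic copy of $\widehat X$
over $\Sigma$. Let $P\subseteq\Sigma^\star$ be regular and
$K\subseteq P\times X$ automatic, such that each $K_x=\{y\mid(x,y)\in K\}$
with $x\in P$ is an infinite convex subset of $X$. Then $P$ can be partitioned
into finitely many regular languages such that $K_x$ resembles $K_{x'}$
whenever $x$ and $x'$ lie in the same part.
\end{lemma}

\begin{proof}
Take deterministic automata $\aut O$ for $\le$ and $\aut E$ for $E$. Take a
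deterministic automaton $\aut U$ such that $\aut U(y)$ determines whether
$y\in X$ and, if so, $\wt(y)\bmod3$. Put $k=|\aut U|\cdot|\aut O|^2$. Let
$\Phi(x,u_1,\dots,u_k,y_1,y_2)$ say that
\begin{itemize}
\item $x\in P$ and $|u_i|=|x|$ for all $i$,
\item $y_1,y_2\in K_x$ and $y_1<y_2$,
\item every element of $[y_1,y_2]$ has some $u_i$ as a prefix.
\end{itemize}
This relation is recognised by a deterministic automaton $\aut F$. The
\emph{profile} of a tuple $(x,\bar u)$ of $k+1$ equally long words consists of
the state $\aut F(x,\bar u,u_1,u_1)$ and, for all $i,j\in[1,k]$, of
\[
 \aut U(u_i),\qquad\aut O(u_i,u_j),\qquad
 S_i=\{\aut E(u_i,v)\mid v\in\Sigma^{|x|}\}.
\]
There are finitely many profiles, and the tuples with a given profile form an
automatic relation. Put $x,x'\in P$ into the same part if the same profiles
occur among the tuples $(x,\bar u)$ and among the tuples $(x',\bar u')$. This
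gives finitely many regular parts. Fix $x,x'$ in one of them and let $m=|x|$.

\paragraph{Choosing an Interval.}
Since $K_x$ is infinite and dense, some non-empty open interval with endpoints
in $K_x$ contains no word shorter than $m$. Among these intervals choose $I$
such that the set $U$ of prefixes of length $m$ of its elements is minimal.
Then every $u\in U$ occurs as a prefix strictly between any two elements of
$I$. Fix $u_1\in U$ and elements $y_1=u_1z_1<y_2=u_1z_2$ of $I$.

We claim that $|U|\le k$. Otherwise, there are distinct $u,v\in U$ with
\[
 \aut U(u)=\aut U(v),\qquad\aut O(u_1,u)=\aut O(u_1,v),\qquad
 \aut O(u,u_1)=\aut O(v,u_1).
\]
Choose $z$ with $uz\in[y_1,y_2]$. The three equations give $vz\in[y_1,y_2]$.
So some element $u_1z'$ lies strictly between $uz$ and $vz$. But the second
equation implies that $u_1z'\le uz$ iff $u_1z'\le vz$, a contradiction. List
$U$ as $u_1,\dots,u_k$, with repetitions if necessary. Then
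$\Phi(x,\bar u,y_1,y_2)$ holds.

\paragraph{Transferring the Interval.}
Choose $(x',\bar u')$ with the same profile as $(x,\bar u)$, and put
$y_1'=u_1'z_1$ and $y_2'=u_1'z_2$. Then $\Phi(x',\bar u',y_1',y_2')$ holds.
For all $i,j,z,z'$ we have
\[
 u_iz\in X\iff u_i'z\in X\qquad\text{and}\qquad
 u_iz\le u_jz'\iff u_i'z\le u_j'z'.
\]
Hence $f(u_iz)=u_i'z$ is a well-defined order embedding of
$[y_1,y_2]\subseteq K_x$ into $[y_1',y_2']\subseteq K_{x'}$. It is onto by the
last clause of $\Phi$, and it preserves weights modulo $3$ because
$\aut U(u_i)=\aut U(u_i')$.

\paragraph{Comparing the Weights.}
Let $y=u_iz\in[y_1,y_2]$. For a state $q$ of $\aut E$, let $g_q$ be the number
of words $z'$ such that $\aut E$ accepts $\otimes(z,z')$ from $q$. Put
$g=\sum_{q\in S_i}g_q$. The block of $y$ contains exactly
$\sum_{v\in\Sigma^m}g_{\aut E(u_i,v)}$ words of length at least $m$, and $y$
is one of them. If $C$ is the number of words of length at most
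$\max(|x|,|x'|)$, this yields $1\le g\le\wt(y)\le Cg$. The number $g$ depends
only on $S_i$ and $z$, so also $g\le\wt(f(y))\le Cg$. Thus $f$ and $C$ witness
the resemblance.\qed
\end{proof}

\subsection{The Encoding}

Next, we encode a linear ordering $\struct A$ such that it can be recovered
from any interval of the code, even after multiplying the weights by bounded
factors.

Let $\struct A^+$ be $\struct A$ with a new least element $\bot$ and a new
greatest element $\top$. Let $X(\struct A)$ consist of the non-empty finite
sequences of elements $(n,a)$ of $\omega^*\cdot\struct A^+$. We order them
lexicographically, with each sequence preceding its proper extensions. For a
possibly empty sequence $s=(n_1,a_1)\dots(n_k,a_k)$ put
$\|s\|=n_1+\dots+n_k$ and
\[
 \wt\bigl(s\,(n,a)\bigr)=3\|s\|+
 \begin{cases}3&\text{if }a\in A,\\4&\text{if }a=\bot,\\
 5&\text{if }a=\top.\end{cases}
\]
Notice that the last number $n$ does not contribute. We call $s\,(n,\bot)$
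\emph{opening} and $s\,(n,\top)$ \emph{closing}. Both properties are
determined by the weight modulo $3$. The set
$G(s,n)=\{s\,(n,a)\mid a\in A^+\}$ is a \emph{group}. It is a copy of
$\struct A^+$, and its \emph{span} is the interval
$J(s,n)=[s\,(n,\bot),s\,(n,\top)]$. The span consists of the group and of all
proper extensions of the sequences $s\,(n,a)$ with $a\ne\top$. We need three
facts.
\begin{enumerate}[(i)]
\item $X(\struct A)$ is dense without endpoints, and between any two elements
lie all proper extensions of some sequence. Indeed, let $s<t$. If $s$ is not a
prefix of $t$, use $s$. If $t$ begins with $s\,(n,a)$, use $s\,(n+1,\bot)$.
\item Two spans are disjoint or nested. Indeed, if distinct spans $J(s,n)$ and
$J(s',n')$ with $|s|\le|s'|$ meet, then $s'$ begins with some $s\,(n,a)$ where
$a\ne\top$, and so $J(s',n')\subseteq J(s,n)$.
\item Weights within a group differ by a factor of at most $2$, and all
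weights in $J(s,n)\setminus G(s,n)$ exceed $n$.
\end{enumerate}

\begin{lemma}\label{lem:code}
If $X(\struct A)$ resembles $X(\struct B)$, then $\struct A\cong\struct B$.
\end{lemma}

\begin{proof}
Let $f$ and $C$ witness the resemblance. By (i), $f$ is defined on all proper
extensions of some $s$. Put $h=3\|s\|+5$, $n=2C^2h$, and $G=G(s,n)$. Then $f$
maps $J(s,n)$ onto an interval $[p,q]$. The only opening element of $f(G)$ is
$p$, and its only closing element is $q$. Weights in $f(G)$ are at most $Ch$,
whereas weights in $[p,q]\setminus f(G)$ exceed $2Ch$. By (iii), it follows
that
\begin{equation}\label{eq:group}
 H\cap[p,q]\subseteq f(G)\quad
 \text{for every group $H$ of $X(\struct B)$ which meets $f(G)$.}
\end{equation}
Let $G'$ be the group of $p$. Its span starts at $p$ and, by
\eqref{eq:group}, ends at or after $q$. Likewise, the span of the group of $q$
ends at $q$ and starts at or before $p$. By (ii), one of these spans contains
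the other. Hence they share their first or their last element, and so the two
groups coincide. Thus $[p,q]$ is the span of $G'$, and $G'\subseteq f(G)$.

Suppose that $t\in f(G)\setminus G'$. Then $t$ properly extends a non-closing
member of $G'$, and so does the opening element of the group of $t$. This
element therefore lies in $[p,q]$ and differs from $p$. By \eqref{eq:group} it
belongs to $f(G)$, a contradiction. Hence $f(G)=G'$, which gives
$\struct A^+\cong\struct B^+$ and $\struct A\cong\struct B$.\qed
\end{proof}

\begin{lemma}\label{lem:codeaut}
From a word automatic presentation of $\struct A$ one can compute one of the
inflation of $X(\struct A)$.
\end{lemma}

\begin{proof}
Using new letters $\$,\#,\bot,\top$, write $(n,a)$ as $\$^n\#a\#$ and a
sequence as the concatenation of its entries. The first differing entries
$(n,a)$ and $(n',a')$ of two sequences start at the same position. If $n=n'$,
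then so do $a$ and $a'$. Hence the order is automatic. The weight is rational,
since $\|s\|$ is the number of letters $\$$ outside the last entry of
$s\,(n,a)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:red}]
Let $\struct P=\sum_{\alpha<\omega^\omega}(\eta+\underline1)$. It is countable
and dense without endpoints, so $\struct P\cong\eta$. Put $c(p)=1$ if $p$ is
the last point of a summand and $c(p)=0$ otherwise. By
Theorem~\ref{thm:del}, $\struct P$ has a tree automatic presentation in which
$c^{-1}(1)$ is regular. Let $X_i$ be $X(\struct A_i)$ preceded by one point of
weight $1$, and let
\[
 X=\sum\nolimits_{p\in\struct P}X_{c(p)}.
\]
This is a weighted ordering. By Lemma~\ref{lem:codeaut}, $\widehat X$ is
effectively tree automatic: store $p$ and an element of $\widehat{X_{c(p)}}$
in the two subtrees of a root.

If $\struct A_0\cong\struct A_1$, then
$\widehat X\cong\eta\cdot\widehat{X_0}$ is word automatic.

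Now let $\struct A_0\not\cong\struct A_1$, and suppose that $\widehat X$ has a
word automatic copy. In this copy, the set $P$ of points of weight $1$ is
regular, and we identify it with $\struct P$. For $x\in P$ let $K_x$ consist
of all $y\in X$ such that $x<y$ and $(x,y]$ avoids $P$. This defines an
automatic relation, and $K_x$ is the copy of $X(\struct A_{c(x)})$ following
$x$. By Lemma~\ref{lem:code}, $c$ is constant on each part of the partition
from Lemma~\ref{lem:transfer}. So $c^{-1}(1)$ is regular. Its order type is
$\omega^\omega$, contradicting Theorem~\ref{thm:del}.\qed
\end{proof}

\section{Word Automatic Presentations Are Not Computable}\label{sec:size}

In this section, $M$ ranges over deterministic Turing machines started on the
empty tape.

\begin{theorem}\label{thm:size}
From $M$ one can compute a tree automatic presentation of a word automatic
linear ordering $\struct L_M$. Moreover, there is a total computable function
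$T$ with the following property: if $M$ halts and $\aut P$ is any word
automatic presentation of $\struct L_M$, then $M$ halts within $T(\aut P)$
steps.
\end{theorem}

\noindent We will arrange blocks of size $m$ in a pattern that needs about
$2^m$ states. A dense background hides this pattern unless $m$ encodes the
halting computation of $M$.

The \emph{shuffle} of a non-empty set $S$ of positive integers is the
inflation $\struct G$ of $\eta$ under a weight map which has range $S$ and
takes each value on a dense set. By the back-and-forth method, it is unique up
to isomorphism. Consequently, $\struct G+\underline m+\struct G\cong\struct G$
for $m\in S$, and every non-empty countable sum of copies of $\struct G$ is
isomorphic to $\struct G$.

The next lemma follows the use of invalid computations by Hartmanis
\cite{Har80}, and of ranges of rational maps by Honkala \cite{Hon06} and in
\cite{KLL13}.

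\begin{lemma}\label{lem:shuffle}
From $M$ one can compute a word automatic presentation of the shuffle of a set
$S_M$ with the following property. If $M$ does not halt, $S_M$ contains all
positive integers. Otherwise it omits exactly one, which is at least the
running time of $M$.
\end{lemma}

\begin{proof}
Write a halting computation as $c_0\#c_1^{\mathrm{rev}}\#c_2\#\cdots$ over an
alphabet of digits $[1,\beta]$. There is at most one such word. It is well
known that the other non-empty words are generated by a linear context-free
grammar computable from $M$ (cf.~\cite{BB74}): a one-turn pushdown automaton
guesses a format error or two adjacent configurations that do not match. The
map $\val(d_1\dots d_n)=\sum_id_i\beta^{n-i}$ is a bijection from non-empty
words to positive integers, and $\val(z)\ge|z|$. Let $S_M$ be the set of
values of the generated words.

The complete derivations form a regular language $\Delta$ over the set $R$ of
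rules. For fixed $u,v$ we have
\[
 \val(uzv)=\beta^{|v|}\val(z)+\val(u)\beta^{|v|}\beta^{|z|}+\val(v).
\]
So passing from $z$ to $uzv$ multiplies the vector
$(\val(z),\beta^{|z|},1)$ by a matrix over $\Nat$. Therefore the value
$f(\delta)$ of the word derived by $\delta\in\Delta$ is a rational function of
$\delta$.

Take new letters $\mathtt a<\mathtt b$ below all rules, and order
$(R\cup\{\mathtt a\})^\star\mathtt b$ lexicographically. This is a copy of
$\eta$. Each non-empty open interval contains all of its words that begin with
a suitable $u\in(R\cup\{\mathtt a\})^\star$. Keep only the words ending in
$\mathtt a\delta\mathtt b$ for some $\delta\in\Delta$, and give them the
rational weight $f(\delta)$. Every $\delta$ occurs densely, so the inflation
is the shuffle of $S_M$.\qed
\end{proof}

\noindent For $b\in\{+,-\}^\star$ define $\struct Z_b$ by
$\struct Z_\varepsilon=\underline1$, $\struct Z_{+b}=\omega\cdot\struct Z_b$,
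and $\struct Z_{-b}=\omega^*\cdot\struct Z_b$. We need two standard properties
of these orderings.

\begin{lemma}\label{lem:Z}
\begin{enumerate}[(1)]
\item In every finite partition of $\struct Z_b$, some part contains a copy of
$\struct Z_b$.
\item If $|b|\ge|b'|$ and $\struct Z_b$ embeds into $\struct Z_{b'}$, then
$b=b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use induction on $|b|$. Each summand of $\struct Z_{\pm b}$ contains
a copy of $\struct Z_b$ within one part, and some part occurs for infinitely
many summands.

For (2), use induction on $|b'|$, the case $b'=\varepsilon$ being clear. By
symmetry let $b=+c$. Suppose that $b'=-c'$. Then a final segment of
$\struct Z_b$ containing a copy of $\struct Z_b$ is mapped into finitely many
summands $\struct Z_{c'}$. By (1) and induction, $b=c'$, which contradicts
$|b|\ge|b'|$. So $b'=+c'$. The image of the first summand $\struct Z_c$ is
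bounded above and thus meets only finitely many summands $\struct Z_{c'}$. By
(1) and induction, $c=c'$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:size}]
Let $\struct G$ be the shuffle from Lemma~\ref{lem:shuffle} and put
\[
 \struct L_M=\sum\nolimits_b\Bigl(\struct G+\struct Z_b\cdot
 \bigl(\struct G+\underline{|b|}+\struct G\bigr)+\struct G\Bigr),
\]
where $b$ runs through the non-empty words over $\{+,-\}$ in
length-lexicographic order. This is the inflation of a weighted ordering $X$.

For a tree automatic presentation, write $b$ along a branch. Represent
$(i_1,\dots,i_{|b|})\in\struct Z_b$ by attaching a path of length $i_k$ to the
$k$-th node of this branch. An element of $\underline{|b|}$ is given by
marking one node of the branch. An element of $\struct G$ is written on a
separate branch, and a label at the root says which occurrence of $\struct G$
in the formula is meant. Corresponding paths of two trees start at the same
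node, so a tree automaton can compare two elements.

Every summand with $|b|\in S_M$ is isomorphic to $\struct G$. Hence
$\struct L_M$ is isomorphic to the sum of finitely many of its summands and
one copy of $\struct G$, and is word automatic.

Given a word automatic presentation $\aut P$, compute deterministic automata
$\aut O$ for $\le$ and $\aut E$ for the formula defining $E$. Let $T(\aut P)$
be the largest $m\in\Nat$ with
\begin{equation}\label{eq:bound}
 2^m\le(m+2)^{|\aut E|}\cdot|\aut O|^3.
\end{equation}
Suppose that $\aut P$ presents $\struct L_M$ and that $M$ halts. It suffices
to prove \eqref{eq:bound} for the positive integer $m\notin S_M$.

The set $H=\{y\in X\mid\wt(y)=m\}$ is recognised by a deterministic automaton
$\aut H$ with $(m+2)^{|\aut E|}$ states. After reading $y$, it stores
$\min(n_q,m+1)$ for each state $q$ of $\aut E$, where $n_q$ is the number of
$v\in\Sigma_\Box^{|y|}$ with $\aut E(y,v)=q$. These values can be updated
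letter by letter. The number of $z$ with $(y,z)\in E$ is $\sum_qn_qe_q$, where
$e_q\in\Nat\cup\{\infty\}$ counts the words over $\{\Box\}\times\Sigma$
accepted from $q$, and $0\cdot\infty=0$. So the stored values determine
whether this number is $m$.

For $b\in\{+,-\}^m$, choose $y_1$ and $y_2$ in the first and the last copy of
$\struct G$ in the summand of $b$. As $m\notin S_M$, we have
$H\cap[y_1,y_2]\cong\struct Z_b$. Let $\ell=\max(|y_1|,|y_2|)$. Apart from
finitely many short words, $H\cap[y_1,y_2]$ is the union of the sets
\[
 C_u=H\cap[y_1,y_2]\cap u\Sigma^\star\qquad(u\in\Sigma^\ell).
\]
By Lemma~\ref{lem:Z}(1), there is a $u$ such that $C_u$ and $\struct Z_b$
embed into each other. The four states
\[
 \aut H(u),\qquad\aut O(y_1,u),\qquad\aut O(u,y_2),\qquad\aut O(u,u)
\]
determine the set $\{z\mid uz\in C_u\}$ and the order induced on it, and hence
the order type of $C_u$. By Lemma~\ref{lem:Z}(2), the $2^m$ words $b$ yield
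distinct quadruples. This proves \eqref{eq:bound}.\qed
\end{proof}

\section{One Type of Dense Chain Suffices}\label{sec:dich}

It remains to assemble Theorems~\ref{thm:neg} and~\ref{thm:dich}. Call an
isomorphism-invariant construction $\struct L\mapsto F(\struct L)$
\emph{faithful} if it effectively preserves word and tree automaticity, and
fixed first-order formulae define a copy of $\struct L$ in $F(\struct L)$.
Then $F(\struct L)$ is word automatic iff $\struct L$ is, and a word automatic
presentation of $\struct L$ can be computed from one of $F(\struct L)$. So (a)
and (b) pass from the class of all linear orderings to any class containing
the image of $F$.

\begin{proof}[of Theorem~\ref{thm:neg}]
For the class of all linear orderings, (a) follows from
Theorems~\ref{thm:kll} and~\ref{thm:red}. An algorithm or a bound as in (b)
would let us compute from $M$ finitely many word automatic presentations, one
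of which presents $\struct L_M$. By Theorem~\ref{thm:size}, running $M$ for
the maximum of their $T$-values would decide whether $M$ halts.

Finally, $\struct L\cdot(\eta+\underline2+\eta)$ has no three consecutive
elements. This construction is faithful, since the elements having an
immediate successor form a copy of $\struct L$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dich}]
The members of $\mathcal C_\emptyset$ are the totally scattered structures. So
let $\theta\in\Theta$. As $\theta$ is the type of a dense chain, it prescribes
the same one-variable formulae for $x$ and for $y$. We describe a faithful
construction into $\mathcal C_\Theta$ by giving the types of all pairs. No
relation will hold on a tuple with three or more distinct entries.

If exchanging $x$ and $y$ changes $\theta$, keep the domain $L$ and put
$\tp(a,b)=\theta$ for $a<b$. The result belongs to $\mathcal C_\Theta$ and is
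interdefinable with $\struct L$.

Otherwise, choose a symbol $R$ of arity at least $2$. Let $\theta'$ have the
same one-variable formulae as $\theta$, and $R(x,y,\dots,y)$ as its only
formula containing both variables. On $L\times\{0,1\}$ put
$\tp((a,0),(b,1))=\theta'$ for $a\le b$, and give every other two-element
subset the symmetric type $\theta$. No element is the second entry of one
$\theta'$-pair and the first entry of another. Hence all dense chains have
type $\theta$. The elements with a $\theta'$-successor, ordered by reverse
inclusion of their sets of $\theta'$-successors, form a definable copy of
$\struct L$.\qed
\end{proof}

\section{Conclusions}

Among the classes defined by excluding types of dense chains, word
automaticity is decidable for the smallest one and $\Sigma^1_1$-complete for
all others. For partial orders, both exclusions in Theorem~\ref{thm:pos} are
thus needed. Linear orderings have no infinite antichains, and the last
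construction above yields partial orders without chains of three elements.

Like the algorithm of \cite{Hus12}, ours assumes its hypothesis and does not
test it. Moreover, dense chains only record the types of pairs. For relations
of arity at least $3$, we leave open whether excluding homogeneous families
defined by longer tuples gives larger decidable classes.

\begin{thebibliography}{99}

\bibitem{BB74} Baker, B.S., Book, R.V.: Reversal-bounded multipushdown
machines. J. Comput. Syst. Sci. 8, 315--332 (1974)

\bibitem{BHKMN19} Bazhenov, N., Harrison-Trainor, M., Kalimullin, I.,
Melnikov, A., Ng, K.M.: Automatic and polynomial-time algebraic structures.
J. Symb. Log. 84 (2019)

\bibitem{BGLZ22} Bergstr\"a{\ss}er, P., Ganardi, M., Lin, A.W., Zetzsche, G.:
Ramsey quantifiers over automatic structures: Complexity and applications to
verification. In: LICS 2022. arXiv:2205.09015

\bibitem{Blu99} Blumensath, A.: Automatic structures. Diploma thesis, RWTH
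Aachen (1999)

\bibitem{Del04} Delhomm\'e, C.: Automaticit\'e des ordinaux et des graphes
homog\`enes. C. R. Math. Acad. Sci. Paris 339, 5--10 (2004)

\bibitem{GR71} Graham, R.L., Rothschild, B.L.: Ramsey's theorem for
$n$-parameter sets. Trans. Amer. Math. Soc. 159, 257--292 (1971)

\bibitem{Har80} Hartmanis, J.: On the succinctness of different
representations of languages. SIAM J. Comput. 9, 114--120 (1980)

\bibitem{Hon06} Honkala, J.: On the problem whether the image of an
$N$-rational series equals $N$. Fund. Inform. 73 (2006)

\bibitem{Hus12} Huschenbett, M.: Word automaticity of tree automatic scattered
linear orderings is decidable. arXiv:1201.5070 (2012)

\bibitem{KN95} Khoussainov, B., Nerode, A.: Automatic presentations of
structures. In: Logic and Computational Complexity. LNCS 960, 367--392 (1995)

\bibitem{KRS05} Khoussainov, B., Rubin, S., Stephan, F.: Automatic linear
orders and trees. ACM Trans. Comput. Log. 6, 675--700 (2005)

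\bibitem{KLL13} Kuske, D., Liu, J., Lohrey, M.: The isomorphism problem on
classes of automatic structures with transitive relations. Trans. Amer. Math.
Soc. 365, 5103--5151 (2013)

\bibitem{KL10} Kuske, D., Lohrey, M.: Some natural decision problems in
automatic graphs. J. Symb. Log. 75, 678--710 (2010)

\bibitem{Rub08} Rubin, S.: Automata presenting structures: A survey of the
finite string case. Bull. Symb. Log. 14, 169--209 (2008)

\end{thebibliography}

\end{document}
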